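\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmStar}{Theorem $\star$}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{defIntro}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\codim}{codim}

\title{Harris's finiteness conjecture for hypersurfaces of dimension at least four}
\author{Claude}
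\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris conjectured that the Noether--Lefschetz locus of surfaces in $\PP^3$ has only finitely many special components. We decide the corresponding statement for smooth hypersurfaces of every even dimension $n\geq4$ and every degree $d\geq3$. It holds for cubic fourfolds, quartic fourfolds and cubic sixfolds, and it fails in all other cases. In particular, the locus of hypersurfaces with a nonzero primitive Hodge class always has infinitely many components, even when the Hodge structure has level at least three.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix an even integer $n=2k$ and a degree $d\geq3$, with $(n,d)\neq(2,3)$. Let $U$ be the space of forms of degree $d$ that define smooth hypersurfaces in $\PP^{n+1}_{\CC}$. A very general such hypersurface has no nonzero primitive rational Hodge class in $H^n$. Those that have one form the Noether--Lefschetz locus $NL(n,d)\subset U$. By \cite{CDK}, this is a countable union of closed subvarieties. Its \textit{components} are the maximal irreducible closed subvarieties of $U$ that it contains, taken with their reduced structure.

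\medskip\noindent
The codimension of a component has two upper bounds. Griffiths transversality bounds it by the Hodge number $h^{k+1,k-1}$ \cite[\S5.3]{VoisinBook}. Invariance under $\GL_{n+2}$ bounds it by the number of moduli. The following terminology comes from \cite{CHM} for surfaces and from \cite[\S7]{Mov1} in higher dimension.

\begin{defIntro}
Set
$$e(n,d):=\min\left\{h^{k+1,k-1},\ \binom{n+d+1}{d}-(n+2)^2\right\}.$$
A component of $NL(n,d)$ is \textit{general} if its codimension is $e(n,d)$, and \textit{special} if its codimension is smaller.
\end{defIntro}

\noindent
J. Harris conjectured that $NL(2,d)$ has finitely many special components \cite[p.~301]{Green}. We study the same problem in higher dimension.

\begin{question}\label{q}
For which $(n,d)$ does $NL(n,d)$ have only finitely many special components?
\end{question}

\noindent
For surfaces there is a partial answer.

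\begin{thmStar}[\cite{Voisin5,Adh,VoisinCE,BKU2}]
The locus $NL(2,d)$ has finitely many special components for $d=5$ and $d=6$. It has infinitely many when $d$ is a sufficiently large multiple of $4$. For every $d\geq5$, their union is not Zariski dense in $U$.
\end{thmStar}

\noindent
The case $d=5$ and the counterexample are due to C. Voisin, and the case $d=6$ to V. Adhihetty. The last assertion is due to G. Baldi, B. Klingler and E. Ullmo. Their general theory \cite{BKU1} also gives non-density results in higher dimension, but it allows infinitely many components inside a proper subvariety. A component of $NL(4,3)$ is never special, because $e(4,3)=1$. We know of no other pair with $n\geq4$ for which Question \ref{q} had been answered. Our main result treats all of them.

\begin{thmIntro}\label{thm:main}
Let $n\geq4$ be even and let $d\geq3$. Then $NL(n,d)$ has finitely many special components if and only if
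$$(n,d)\in\{(4,3),\ (4,4),\ (6,3)\}.$$
\end{thmIntro}

\noindent
Thus finiteness already fails for quintic fourfolds and for cubic eightfolds. The failure comes with an explicit bound on the codimension, for which we need some notation.

\begin{defIntro}\label{def:c}
Let $n=2k\geq4$ and $(n,d)\neq(4,3)$. If $d\geq4$, put $p=1$ and $h_0=\binom{d-1}{3}$. If $d=3$, put $p=2$ and $h_0=1$. Let $r=k-p\geq1$ and $q(t)=1+t+\dots+t^{d-2}$. Let $c_0$ be the coefficient of $t^d$ in $q(t)^{2p+2}\big(q(t)^r-1\big)$, and set
$$c(n,d):=c_0+h_0.$$
\end{defIntro}

\begin{thmIntro}\label{thm:infinite}
Let $n\geq4$ be even, $d\geq3$ and $(n,d)\neq(4,3)$. Then $NL(n,d)$ has infinitely many components of codimension at most $c(n,d)$. Moreover, $c(n,d)<e(n,d)$ unless $(n,d)$ is $(4,4)$ or $(6,3)$.
\end{thmIntro}

\noindent
Table \ref{T1} shows the first cases. For fixed $n$ and large $d$, the number $c(n,d)$ has order $d^{k+2}$, while $e(n,d)$ has order $d^{2k+1}$.

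\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(n,d)$ & $e(n,d)$ & $c(n,d)$ & special components\\
\hline\hline
$(4,3)$ & 1 & -- & none\\
$(4,4)$ & 21 & 27 & finitely many\\
$(6,3)$ & 8 & 16 & finitely many\\
\hline
$(4,5)$ & 120 & 65 & infinitely many\\
$(8,3)$ & 45 & 37 & infinitely many\\
$(4,6)$ & 426 & 127 & infinitely many\\
$(6,4)$ & 266 & 72 & infinitely many\\
$(10,3)$ & 220 & 65 & infinitely many\\
\hline
\end{tabular}
\medskip
\caption{The first cases of Theorems \ref{thm:main} and \ref{thm:infinite}.}\label{T1}
\end{table}

\noindent
Outside the first five rows of the table, the variation of Hodge structure on $U$ has level at least three. By \cite[Cor.~1.6]{BKU1}, the locus of exceptional Hodge \textit{tensors} of positive period dimension is then a finite union of subvarieties. Theorem \ref{thm:infinite} shows that Hodge classes in $H^n$ itself behave differently.

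\begin{corIntro}\label{cor:notclosed}
For every even $n\geq4$ and every $d\geq3$, the locus $NL(n,d)$ has infinitely many components with positive-dimensional image in the moduli space. In particular, it is not Zariski closed in $U$.
\end{corIntro}

\noindent
We prove Theorem \ref{thm:infinite} using hypersurfaces with a linear section that is a cone over a surface or over a cubic fourfold. Transporting a dense Noether--Lefschetz locus into a larger family is the idea of Voisin's counterexample \cite{VoisinCE}, where it is done by pulling back quartic surfaces. Cones over cycles in cubic fourfolds were considered by H. Movasati \cite{Mov2}. What separates the resulting components is a Noether--Lefschetz theorem for hypersurfaces containing such a cone (Proposition \ref{prop:NL}).

\medskip\noindent
The two finiteness statements take more work. We combine the geometric Zilber--Pink theorem of \cite{BKU1} with representation theory and the Jacobian ring. Adhihetty \cite{Adh} uses the same three ingredients for quintic and sextic surfaces. He first shows that the infinitesimal variation of Hodge structure is indecomposable on every subvariety of small codimension. We classify the monodromy without knowing this. We then exclude only those decompositions that satisfy a numerical condition forced by the special components (Definition \ref{def:split}).

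\medskip\noindent
For quartic fourfolds we use the Eisenbud--Green--Harris conjecture for six cubics in six variables. It is proved in characteristic zero in the recent preprints \cite{OpenAI}, and we state it as Theorem \ref{thm:EGH}. No other case of Theorem \ref{thm:main} depends on it.

\section*{Organization of the paper}

\noindent
In Section \ref{sec:cones} we recall the Jacobian ring and study hypersurfaces containing a cone. Theorem \ref{thm:infinite} is proved in Section \ref{sec:proof}. In Section \ref{sec:acc} we show that infinitely many special components would force the Jacobian ring to split. In Section \ref{sec:finite} we rule this out for cubic sixfolds and quartic fourfolds, which completes the proof of Theorem \ref{thm:main}.

\section{Hypersurfaces containing a cone}\label{sec:cones}

\subsection{The Jacobian ring}
Let $S$ be the polynomial ring in $n+2$ variables, so that $U\subset S_d$. For $F\in U$, let $X_F$ be its zero locus, $J$ its Jacobian ideal and $R=S/J$. The ring $R$ is a complete intersection with Hilbert series $q(t)^{n+2}$ and socle degree $\sigma=(n+2)(d-2)$. Multiplication gives perfect pairings $R_j\times R_{\sigma-j}\to R_\sigma\cong\CC$, and orthogonality in $R$ always refers to them. Products of forms are taken in $R$ unless we say otherwise.

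\medskip\noindent
We use the following results of Griffiths and Carlson--Griffiths; see \cite{CG} and \cite[Ch.~6]{VoisinBook}. There are isomorphisms
$$H^{n-i,i}_{\prim}(X_F)\cong R_{(i+1)d-n-2}.$$
Up to nonzero constants, they identify the cup product with the pairing above. They also identify the derivative of the period map in the direction $t\in S_d$ with multiplication by $t$. The tangent space to the orbit $\GL_{n+2}\cdot F$ is $J_d$.

\medskip\noindent
An ideal of finite colength generated by forms of degree $d-1$ in $\nu$ variables contains a regular sequence of $\nu$ such forms. We use this repeatedly, starting with the next lemma.

\begin{lem}\label{lem:variables}
If $0\neq u\in R_j$, then $(d-2)\dim(uS_1)\geq\sigma-j$.
\end{lem}
\begin{proof}
The ring $R/(0:u)$ is nonzero in degree $\sigma-j$. It is generated by $\nu=\dim(uS_1)$ linear forms. Hence it is a quotient of a complete intersection with socle degree $\nu(d-2)$.
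\end{proof}

\subsection{Cones}
Take $p$ and $r$ from Definition \ref{def:c}, and call the variables
$$x_0,\dots,x_{2p+1},\qquad y_1,\dots,y_r,\qquad z_1,\dots,z_r.$$
Let $L\subset S_d$ be the linear space of forms
$$F=f(x)+\sum_{i=1}^r y_i\,g_i(x,y,z),$$
and let $L^\circ=L\cap U$. The section $X_F\cap\{y=0\}$ is a cone with vertex $\PP^{r-1}$ over $X_f\subset\PP^{2p+1}$. For $F\in L^\circ$ we have
\begin{equation}\label{eq:mody}
R/(y)=\CC[x,z]\big/\big(\partial f/\partial x_j,\ g_i(x,0,z)\big).
\end{equation}
This ring is Artinian and has as many equations as variables. The equations therefore form a regular sequence, and so $X_f$ is smooth. Conversely, if $X_f$ is smooth, then
\begin{equation}\label{eq:section}
f+\sum_{i=1}^r\big(y_i^d+y_iz_i^{d-1}\big)\in L^\circ .
\end{equation}
Thus $F\mapsto f$ is a smooth map $\pi:L^\circ\to U_0$ with a section, where $U_0$ is the space of smooth forms of degree $d$ in the variables $x$.

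\begin{prop}\label{prop:NL}
The variety $L^\circ$ is not contained in $NL(n,d)$.
\end{prop}
\begin{proof}
Otherwise some nonzero primitive rational class would stay of type $(k,k)$ on an analytic open subset of $L^\circ$. At a point $F$ of this subset it gives a nonzero $\lambda\in R_{\sigma/2}$ with $\lambda L=0$. Here $\sigma/2=(k+1)(d-2)\geq d$. By duality, it suffices to show that the ideal generated by $L$ contains $R_{\sigma/2}$.

Since $L\supset(y)_d$, we may work modulo $(y)$. The ring $R/(x,y)$ vanishes in degrees above $r(d-2)$. Hence $R/(y)$ is generated as a $\CC[x]$-module in degrees at most $r(d-2)$. Its part of degree $\sigma/2$ is then contained in $(x)^{(p+1)(d-2)}$. Our choice of $p$ gives $(p+1)(d-2)\geq d$, and $L$ contains $\CC[x]_d$.
\end{proof}

\begin{prop}\label{prop:transfer}
We have $\pi^{-1}\big(NL(2p,d)\big)\subset NL(n,d)$.
\end{prop}
\begin{proof}
Blowing up the vertex of the cone gives a $\PP^r$-bundle $\phi:P\to X_f$ and a morphism $\iota:P\to X_F$. The map
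$$\iota_*\phi^*:H^{2p}(X_f,\QQ)\to H^{2k}(X_F,\QQ)$$
sends Hodge classes to Hodge classes. If $\eta$ is the hyperplane class, it sends $\eta^p$ to $\eta^k$. It therefore induces a morphism of local systems on $L^\circ$,
$$\gamma:H^{2p}(X_f,\QQ)/\QQ\eta^p\longrightarrow H^{2k}(X_F,\QQ)/\QQ\eta^k .$$
We must show that $\gamma$ is injective.

The source is irreducible on $U_0$ by Lefschetz theory \cite[Ch.~3]{VoisinBook}. It remains irreducible on $L^\circ$ because $\pi$ has a section. So it is enough to check that $\gamma\neq0$. The Fermat hypersurface $X_f$ contains a $p$-plane, and $\gamma$ sends its class to the class of a $k$-plane. If this class were proportional to $\eta^k$, it would equal $\eta^k/d$. Its self-intersection would then be $1/d$, which is not an integer.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:proof}

\noindent
The locus $NL(2p,d)$ is Zariski dense in $U_0$; see \cite{CHM} for surfaces and \cite{Hassett} for cubic fourfolds. Each of its components has codimension at most $h^{p+1,p-1}(X_f)=h_0$.

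\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The differential of the action map $\GL_{n+2}\times L^\circ\to U$ at $(1,F)$ has image $L+J_d$. Take $F$ as in \eqref{eq:section}, with $f$ the Fermat form. By \eqref{eq:mody}, the cokernel has a basis consisting of the monomials of degree $d$ in $x,z$ that involve $z$ and have all exponents at most $d-2$. There are $c_0$ of them. Hence $L+J_d$ has codimension at most $c_0$ for all $F$ in a dense open set $L'\subset L^\circ$.

Let $Z$ be an irreducible component of the preimage in $L'$ of a component of $NL(2p,d)$. It has codimension at most $h_0$ in $L'$, so $\GL_{n+2}\cdot Z$ has codimension at most $c_0+h_0$ in $U$. By Proposition \ref{prop:transfer}, $Z$ lies in a component of $NL(n,d)$. That component is invariant under $\GL_{n+2}$, so its codimension is at most $c(n,d)$.

The union of the varieties $Z$ is Zariski dense in $L^\circ$. If finitely many components of $NL(n,d)$ contained them all, one of these would contain $L^\circ$. This contradicts Proposition \ref{prop:NL}, and proves the first assertion.

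We now compare $c(n,d)$ with $e(n,d)$. At the point $F$ used above, the image of $L$ in $R_d$ has codimension $c_0$. It surjects onto the degree $d$ part of the Jacobian ring of $f$. That space has dimension $\binom{d+3}{3}-16>\binom{d-1}{3}$ if $d\geq4$, and dimension $20>1$ if $d=3$. Therefore
\begin{equation}\label{eq:moduli}
c(n,d)<\dim R_d=\binom{n+d+1}{d}-(n+2)^2.
\end{equation}
Next, $h^{k+1,k-1}=\dim R_m$ with $m=kd-2k-2<\sigma/2$. The Hilbert function of $R$ is symmetric and unimodal. So if $m\geq d$, then $e(n,d)=\dim R_d$ and we are done. The pairs with $m<d$ are $(4,3)$, $(4,4)$, $(4,5)$, $(6,3)$ and $(8,3)$. For the two that remain to be checked,
$$c(4,5)=(31+20+10)+4=65<120,\qquad c(8,3)=(56-20)+1=37<45.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:notclosed}]
For cubic fourfolds this is contained in \cite{Hassett}. In the other cases it follows from Theorem \ref{thm:infinite} and \eqref{eq:moduli}.
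\end{proof}

\section{Accumulation of special components}\label{sec:acc}

\noindent
From now on $(n,d)$ is $(6,3)$ or $(4,4)$. After a Tate twist, $V=H^n_{\prim}(X_F,\QQ)$ has weight two, with
$$V^{2,0}=R_m=S_m,\qquad V^{1,1}=R_{m+d},\qquad V^{0,2}=R_{m+2d}.$$
We write $h=\dim V^{2,0}=e(n,d)$. Table \ref{T2} lists the relevant numbers and defines a constant $\rho$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(n,d)$ & $\sigma$ & $m$ & $h$ & $\dim V^{1,1}$ & $\dim V$ & $\rho$\\
\hline\hline
$(6,3)$ & 8 & 1 & 8 & 70 & 86 & 29\\
$(4,4)$ & 12 & 2 & 21 & 141 & 183 & 53\\
\hline
\end{tabular}
\medskip
\caption{Cubic sixfolds and quartic fourfolds.}\label{T2}
\end{table}

\begin{definition}\label{def:split}
Let $T\subset R_d$ be a subspace of codimension $c$. A \textit{splitting} for $T$ consists of a decomposition $S_m=A\oplus B$ and an orthogonal decomposition $R_{m+d}=N\oplus N'$ such that
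$$TA\subset N,\qquad TB\subset N',\qquad \alpha:=\dim A\geq1,\qquad c+\alpha\leq h-1.$$
\end{definition}

\noindent
The goal of this section is the following statement.

\begin{prop}\label{prop:split}
Suppose that $NL(n,d)$ has infinitely many special components. Then there is an irreducible closed $\GL_{n+2}$-invariant subvariety $Y\subset U$ of codimension at most $h-2$ such that $T=T_FY/J_d$ has a splitting for a Zariski dense set of smooth points $F\in Y$.
\end{prop}

\subsection{Multiplication in the Jacobian ring}
We need the following condition on $F$.
\begin{equation}\label{eq:star}
ab\neq0\ \text{ in }R\ \text{ for all nonzero }a,b\in S_m.\tag{$*$}
\end{equation}

\begin{lem}\label{lem:generic}
The forms $F\in U$ that fail \eqref{eq:star} lie in a closed subset of codimension at least $h-1$.
\end{lem}
\begin{proof}
In this proof products are taken in $S$. For cubic sixfolds, failure means that $\partial_vF=ab$ for some direction $v\in\PP^7$. The map $\partial_v:S_3\to S_2$ is surjective, and the products $ab$ have codimension $36-15=21$ in $S_2$. So the codimension is at least $21-7=14$.

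For quartic fourfolds, failure means that $v(F)=ab$ for a nonzero linear vector field $v\in\mathfrak{gl}_6$. The products of two quadrics form a cone of dimension $41$. For fixed $v$, the solutions $F$ therefore have dimension at most $41+\dim\ker(v|S_4)$, and they depend only on the line $\CC v$. Since $\dim S_4=126$, we must bound the total dimension by $106$. The fields $v$ that are invertible on $S_4$ contribute at most $35+41$.

We sort the other fields by the partition $\tau=(\tau_1\geq\tau_2\geq\cdots)$ of $6$ formed by the degrees of their invariant factors. The matrices of type $\tau$ form an irreducible set of dimension
$$D_\tau=36-\sum_i(2i-1)\tau_i+\tau_1.$$
This set is stable under adding scalars, so its general member is invertible on $S_4$. The non-invertible members thus depend, up to scale, on at most $D_\tau-2$ parameters.

By rational canonical form, the nilpotent matrix with Jordan type $\tau$ is a limit of conjugates of multiples of $v$. Hence $\dim\ker(v|S_4)$ is at most the dimension $k_\tau$ of the kernel of this nilpotent matrix on $S_4$. The number $k_\tau$ counts the irreducible summands of the $\mathfrak{sl}_2$-module $\operatorname{Sym}^4(\bigoplus_i\CC^{\tau_i})$. Equivalently, it counts the monomials of weight $0$ or $1$. The values are as follows.
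$$\begin{array}{c|ccccccccc}
\tau&(6)&(5,1)&(4,2)&(4,1^2)&(3,3)&(3,2,1)&(3,1^3)&(2^3)&(2^2,1^2)\\ \hline
D_\tau&36&33&30&28&27&25&21&20&18\\
k_\tau&12&18&22&26&26&32&46&36&46
\end{array}$$
In each column, $(D_\tau-2)+41+k_\tau\leq106$.

For the two remaining partitions, $v$ is the sum of a scalar $u$ and a matrix of rank at most one. Suppose that $u\neq0$, and write the eigenvalues of $v$ as $u',u,u,u,u,u$. Its eigenvalues on $S_4$ are $ju'+(4-j)u$ for $0\leq j\leq4$. At most one of them vanishes, and then $j\geq1$. So the kernel has dimension at most $35$, and the contribution is at most $11+41+35$. If $u=0$, then $v=\ell\,\partial_w$ for a linear form $\ell$, and the cubic $\partial_wF$ is reducible. Reducible cubics form a cone of dimension $26$, and $\dim\ker(\partial_w|S_4)=70$. The contribution is at most $5+26+70=101$.
\end{proof}

\noindent
For quartic fourfolds we also need a case of the conjecture of Eisenbud, Green and Harris \cite{EGH}.

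\begin{thm}[\cite{OpenAI}]\label{thm:EGH}
Let $I\subset\CC[x_1,\dots,x_6]$ be a homogeneous ideal containing a regular sequence of six cubics. Then $I$ has the Hilbert function of $(x_1^3,\dots,x_6^3)+I'$ for some lexicographic ideal $I'$.
\end{thm}

\begin{cor}\label{cor:EGH}
Let $I$ be a homogeneous ideal in the Jacobian ring of a smooth quartic fourfold.
\begin{enumerate}[(i)]
\item If $I_4\neq0$, then $\dim I_6\geq10$.
\item If $\dim I_4\geq21$, then $\dim I_6\geq72$.
\item If $\dim I_5\geq5$, then $\dim I_6\geq13$ and $\dim I_8\geq26$.
\item If $\dim I_5\geq6$, then $\dim I_6\geq16$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:EGH}, it suffices to count the multiples of the lexicographically first monomials in the ring $\CC[x_1,\dots,x_6]/(x_1^3,\dots,x_6^3)$.

The first quartic monomial is $x_1^2x_2^2$, which has $10$ multiples of degree $6$. The first $21$ quartic monomials are the $15$ multiples of $x_1^2$, four further multiples of $x_1x_2^2$, and then $x_1x_2x_3^2$ and $x_1x_2x_3x_4$. They have $45+16+6+5=72$ multiples of degree $6$.

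The first five quintic monomials are the four multiples of $x_1^2x_2^2$ and $x_1^2x_2x_3^2$. They have $10+3$ multiples of degree $6$ and $19+7$ multiples of degree $8$. The sixth is $x_1^2x_2x_3x_4$, which adds three multiples of degree $6$.
\end{proof}

\begin{lem}\label{lem:rank}
Suppose that $F$ satisfies \eqref{eq:star} and that $T\subset R_d$ has codimension at most $h-2$. Then $\dim(Ta)\geq\rho$ for every nonzero $a\in S_m$.
\end{lem}
\begin{proof}
For cubic sixfolds, $R/(a)$ is a quotient of a complete intersection of seven quadrics in seven variables. Hence $\dim(aR_3)\geq70-\binom74=35$, and $\dim(Ta)\geq35-6$. For quartic fourfolds, \eqref{eq:star} gives $\dim(aS_2)=21$. Then $\dim(aR_4)\geq72$ by Corollary \ref{cor:EGH}(ii), and $\dim(Ta)\geq72-19$.
\end{proof}

\subsection{Monodromy}
For an irreducible representation $W$ of a complex semisimple Lie algebra, let $\delta(W)$ be the dimension of the orbit of the highest weight line in $\PP(W)$.

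\begin{lem}\label{lem:reps}
Let $\fh\subset\mathfrak{gl}(W)$ be a simple Lie algebra that acts irreducibly and is not $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$. If $\dim W\leq86$, then $\delta(W)\leq28$. If $\dim W\leq183$, then $\delta(W)\leq36$.
\end{lem}
\begin{proof}
The number $\delta(W)$ is at most the number of positive roots. For the first claim this leaves the types $A_l$ with $l\geq8$, the types $B_l,C_l,D_l$ with $l\geq6$, and $E_6,E_7,E_8$. For the second it leaves $A_l$ with $l\geq9$, the types $B_l,C_l,D_l$ with $l\geq7$, and $E_7,E_8$. Weyl's dimension formula gives the following possibilities, up to duality; see also the tables in \cite{Lubeck}.

First, $W$ may be a constituent of $E\otimes E$ or $E\otimes E^*$, where $E$ is the natural module of a classical algebra. Then $\dim E\leq13$ in the first case and $\dim E\leq19$ in the second, while $\delta(W)\leq2\dim E-3$.

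The other modules in the first case are $\bigwedge^3\CC^9$, the spin modules of $B_6,D_6,D_7$, the modules of dimension $27$ and $78$ of $E_6$, and the module of dimension $56$ of $E_7$. Their values of $\delta$ are $18,21,15,21,16,21,27$.

The other modules in the second case are $\bigwedge^3\CC^{10}$, $\bigwedge^3\CC^{11}$, the spin modules of $B_7,D_7,D_8$, and the modules of dimension $56$ and $133$ of $E_7$. Their values of $\delta$ are $21,24,28,21,28,27,33$.
\end{proof}

\noindent
Consider a polarizable integral variation of Hodge structure on a smooth connected quasi-projective variety $M$. Let $\Phi$ be its period map and $D$ its Mumford--Tate domain. We call an irreducible closed subvariety $Z\subset M$ a \textit{Hodge subvariety} if it is maximal among those with its generic Mumford--Tate group. These are the special subvarieties of \cite{BKU1}; we have reserved that word for components. Let $D_Z\subset D$ be the Mumford--Tate domain of $Z$. We use the following case of the geometric Zilber--Pink theorem.

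\begin{thm}[{\cite[Th.~3.1]{BKU1}}]\label{thm:ZP}
Suppose that the adjoint generic Mumford--Tate group is $\QQ$-simple. Then the union of the Hodge subvarieties $Z$ with
$$\dim\Phi(Z)>0\qquad\text{and}\qquad\dim\Phi(M)-\dim\Phi(Z)<\dim D-\dim D_Z$$
is not Zariski dense in $M$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:split}]
The Zariski closure of the union of the special components has an irreducible component $Y$ that is not itself a special component. The special components contained in $Y$ are proper subvarieties with dense union. Hence $Y$ is invariant under $\GL_{n+2}$ and has codimension $c\leq h-2$. By maximality of components, $Y$ is not contained in $NL(n,d)$.

By Lemma \ref{lem:generic}, condition \eqref{eq:star} holds on a smooth dense open subset of $Y$. Let $M$ be a connected finite \'etale cover of this subset on which the monodromy group is torsion-free and has connected Zariski closure $\GG$. The $\QQ$-group $\GG$ is semisimple and is normal in the generic Mumford--Tate group \cite{Deligne,Andre}.

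At each point of $M$, the Hodge structure induces a grading on $\fg=\operatorname{Lie}\GG_\CC$. The piece $\fg^{-1}$ maps $V^{2,0}$ to $V^{1,1}$ and $V^{1,1}$ to $V^{0,2}$. The derivative of the period map takes values in $\fg^{-1}$. So Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:big}
\dim(\fg^{-1}a)\geq\rho\qquad\text{for all }\ 0\neq a\in V^{2,0}.
\end{equation}
The grading of $\fg$ is defined by an element of $\fg$. Therefore $V_\CC$ is a direct sum of irreducible submodules that are \textit{graded}, meaning that each is the sum of its Hodge components. On each of them, the Hodge grading agrees up to a shift with the grading defined by that element.

Suppose that a graded irreducible submodule $W$ is not contained in $V^{1,1}$. Then $W$ or $\overline W$ has a highest weight vector in $V^{2,0}$, and \eqref{eq:big} implies
\begin{equation}\label{eq:delta}
\delta(W)\geq\rho,\qquad\dim W^{1,1}\geq\rho>h.
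\end{equation}

\medskip\noindent
\textit{Step 1. On each nontrivial irreducible constituent $W$ of $V_\CC$, the image of $\fg$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.}

Let $\fh$ be a simple factor of $\fg$ that acts nontrivially on $W$. Write $W=W_1\otimes W_2$, where $\fh$ acts on $W_1$ and the other factors act on $W_2$. Some Galois conjugate of $\fh$ has nontrivial grading. Otherwise the Cartan involution given by the Weil operator would be trivial on the corresponding $\QQ$-simple factor of $\GG^{\mathrm{ad}}$. That factor would then be compact over $\mathbb R$, although it contains a discrete Zariski dense subgroup.

The corresponding Galois conjugate of $W$ also occurs as a graded submodule of $V_\CC$. Its first tensor factor has at least two degrees. So its components of types $(2,0)$ and $(0,2)$ have total dimension at least $\dim W_2$. It follows that $\dim W_2\leq2h$, and \eqref{eq:delta} gives $\delta(W)\geq\rho$.

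If a second simple factor acted nontrivially on $W$, the same argument would give $\dim W_1\leq2h$. But $\dim W_1+\dim W_2-2\geq\delta(W)\geq\rho$, so
$$\dim W\geq2h(\rho+2-2h).$$
The right side is $240$ for cubic sixfolds and $546$ for quartic fourfolds, which exceeds $\dim V$. Thus only one simple factor acts, and Lemma \ref{lem:reps} proves the claim.

\medskip\noindent
\textit{Step 2. Let $V=\bigoplus V_j$ be the isotypic decomposition under $\GG$ over $\QQ$. The adjoint generic Mumford--Tate group of each subvariation $V_j$ is $\QQ$-simple.}

By \eqref{eq:delta}, the invariant part of $V$ has type $(1,1)$. It is zero because $Y\not\subset NL(n,d)$. The complex constituents of $V_j$ are Galois conjugate. So by Step 1 the image $\GG_j$ of $\GG$ in $\GL(V_j)$ has a $\QQ$-simple adjoint group.

All graded copies of a given constituent have the same Hodge grading. Indeed, by \eqref{eq:delta}, either there is a single piece and it has type $(1,1)$, or the piece of type $(1,1)$ is the only one of dimension greater than $h$. Hence the Hodge cocharacter at any point takes values in $\GG_j\cdot\mathbf C_j$, where $\mathbf C_j$ is the $\QQ$-torus of units in the centre of $\operatorname{End}_\GG(V_j)$. The generic Mumford--Tate group lies between $\GG_j$ and $\GG_j\cdot\mathbf C_j$, which proves the claim.

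\medskip\noindent
\textit{Step 3. For some $j$, a Zariski dense set of points of $M$ carries a nonzero Hodge class $\lambda\in V_j$ with}
\begin{equation}\label{eq:small}
\dim(\fg^{-1}\lambda)\leq h-1-c.
\end{equation}

Shrink $M$ so that the period map $\Phi_j$ of each $V_j$ has constant rank. This rank is at least $\rho$ by Lemma \ref{lem:rank}. The special components in $Y$ give a Zariski dense collection of subvarieties of $M$ of codimension at most $h-1-c$. Along each of them a nonzero rational class stays Hodge, and so do its components in the $V_j$.

Fix an index $j$ for which this component $\lambda$ is nonzero on a dense subcollection. Enlarge each member to an irreducible component $Z$ of the locus where $\lambda$ stays Hodge. Then $Z$ is a Hodge subvariety for $V_j$. Since $\Phi_j$ has constant rank,
$$\dim\Phi_j(M)-\dim\Phi_j(Z)\leq\codim_MZ\leq h-1-c.$$
In particular $\dim\Phi_j(Z)>0$. By Step 2 and Theorem \ref{thm:ZP}, a dense subcollection satisfies $\dim D-\dim D_Z\leq h-1-c$. The class $\lambda$ is Hodge on all of $D_Z$. So at a point of $Z$, the tangent space of $D_Z$ lies in the kernel of the map from the tangent space of $D$ to $V^{0,2}$ given by acting on $\lambda$. The image of this map is $\fg^{-1}\lambda$, which proves \eqref{eq:small}.

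\medskip\noindent
\textit{Step 4. Construction of the splitting.}

Fix a point and a class $\lambda$ as in Step 3. The polarization defines an invariant Hermitian form on $V_\CC$, which is nondegenerate on every graded subspace. In particular $\overline W\cong W^*$ for every constituent $W$. Choose a constituent $W$ of $V_j$ with nontrivial grading. Since $\lambda$ is rational, its component $\lambda_W$ in the $W$-isotypic part of $V_\CC$ is nonzero. We claim that there is a graded submodule $V'\subset V_\CC$, stable under conjugation, such that
\begin{equation}\label{eq:Vprime}
0<\dim (V')^{0,2}\leq\dim(\fg^{-1}\lambda).
\end{equation}

Suppose first that $\fg$ acts through $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$. The isotypic part is stable under conjugation. By the proof of Step 2, it has the form $W\otimes E$ with the grading coming from $W$. Write $\lambda_W=\sum w_i\otimes e_i$, with the $w_i\in W^{1,1}$ independent and the $e_i$ independent. Let $V'=W\otimes\langle e_i\rangle$. This is the submodule generated by the real vector $\lambda_W$, so it is stable under conjugation. By \eqref{eq:delta}, the invariant bilinear form on $W$ pairs $W^{1,1}$ with itself and $W^{2,0}$ with $W^{0,2}$. Thus every linear map $W^{1,1}\to W^{0,2}$ is induced by an element of $\fg^{-1}$. Hence $\fg^{-1}\lambda_W=(V')^{0,2}$, which gives \eqref{eq:Vprime}.

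Suppose now that $\fg$ acts through $\mathfrak{sl}(W)$. Choose a graded copy of $W$ that is not orthogonal to $\lambda$ for the Hermitian form, and let $V'=W\oplus\overline W$. The orthogonal projection of $\lambda$ to $V'$ is $w+\overline w$ with $0\neq w\in W^{1,1}$. The elements of $\fg^{-1}$ induce arbitrary pairs of maps $W^{2,0}\to W^{1,1}$ and $W^{1,1}\to W^{0,2}$. The second map acts on $w$, and minus the transpose of the first acts on $\overline w\in W^*$. So $\fg^{-1}(w+\overline w)=(V')^{0,2}$, and \eqref{eq:Vprime} holds again.

Let $V''$ be the orthogonal complement of $V'$, which is also a graded submodule. Put
$$A=(V')^{2,0},\qquad B=(V'')^{2,0},\qquad N=(V')^{1,1},\qquad N'=(V'')^{1,1}.$$
Since $T$ acts through $\fg^{-1}$, we have $TA\subset N$ and $TB\subset N'$. Finally, \eqref{eq:small} and \eqref{eq:Vprime} give $1\leq\dim A\leq h-1-c$.
\end{proof}

\section{Cubic sixfolds and quartic fourfolds}\label{sec:finite}

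\noindent
We now show that the splittings of Proposition \ref{prop:split} do not exist. Given a splitting and $\lambda\in N$, set
$$K_\lambda:=\{b\in B:\ b\lambda=0\}.$$
The inequality $c+\alpha\leq h-1$ enters through the next lemma.

\begin{lem}\label{lem:kernel}
For every $\lambda\in N$ we have $K_\lambda\neq0$. If $b\in K_\lambda$, then $\{g\in S_2:\ bg\in T\}$ has codimension at most $\dim K_\lambda-1$ in $S_2$.
\end{lem}
\begin{proof}
Note that $d-m=2$ in both cases. Since $TB\subset N'$ is orthogonal to $\lambda$, the space $\lambda B$ lies in $T^\perp\subset R_{\sigma-d}$. Its codimension there is
$$c-(h-\alpha-\dim K_\lambda)\leq\dim K_\lambda-1.$$
In particular $K_\lambda\neq0$. If $b\in K_\lambda$, then every product $bg$ is orthogonal to $\lambda B$. So the requirement that $bg$ be orthogonal to all of $T^\perp$ imposes at most $\dim K_\lambda-1$ conditions on $g$.
\end{proof}

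\subsection{Cubic sixfolds}

\begin{prop}\label{prop:cubic}
Let $F$ be a smooth cubic sixfold satisfying \eqref{eq:star}. Then no subspace $T\subset R_3$ has a splitting.
\end{prop}
\begin{proof}
Suppose that $T$ has a splitting. If $K\subset S_1$ has dimension $4$, then the elements of $R_4$ killed by $K$ form the dual of $(R/(K))_4$. This space has dimension at most $1$. As $K$ varies in its Grassmannian, these elements fill a set of dimension at most $17$. On the other hand, $\dim N\geq29$ by Lemma \ref{lem:rank}. So some $\lambda\in N$ has $\dim K_\lambda\leq3$.

By Lemma \ref{lem:kernel}, there is a nonzero linear form $\ell$ such that $\{g\in S_2:\ell g\in T\}$ has codimension at most $2$. Take $a\in A$ and $b\in B$. The linear forms $x$ for which both $\ell xa$ and $\ell xb$ lie in $T$ form a subspace of codimension at most $4$. For these $x$,
$$\ell xab\in TA\cap TB=0.$$
Thus $\dim(\ell ab\,S_1)\leq4$, and Lemma \ref{lem:variables} gives $\ell ab=0$.

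Both $A$ and $B$ are nonzero, and one of them has dimension at least $4$. Let $u$ be a nonzero element of the other. Then $\dim(\ell u\,S_1)\leq4$, so $\ell u=0$ by Lemma \ref{lem:variables}. This contradicts \eqref{eq:star}.
\end{proof}

\subsection{Quartic fourfolds}
Here $A$ and $B$ consist of quadrics. We first find a product $ab$ that generates a small ideal.

\begin{lem}\label{lem:product}
Given a splitting for a quartic fourfold, there are a nonzero $b\in B$ and an integer $s\geq0$ such that every $a\in A$ satisfies
$$\dim(ab\,S_2)\leq20-s\qquad\text{and}\qquad\dim(ab\,T)\leq s.$$
\end{lem}
\begin{proof}
We use the standard device of differentiating the kernel of a general member of a linear family of maps. Choose $\lambda\in N$ with $\kappa=\dim K_\lambda$ minimal, and choose $0\neq b\in K_\lambda$. Let $s=\dim(bN)$. Since $aT\subset N$, the second inequality is clear.

Let $\mu\in N$. For small $\varepsilon$, the spaces $K_{\lambda+\varepsilon\mu}$ have constant dimension. So there is a holomorphic family $b(\varepsilon)\in K_{\lambda+\varepsilon\mu}$ with $b(0)=b$. Its derivative $b_\mu\in B$ at $0$ satisfies
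\begin{equation}\label{eq:derivative}
b_\mu\lambda=-b\mu.
\end{equation}
Multiplying by an element of $K_\lambda$ shows that $bK_\lambda N=0$, and in particular $b^2N=0$. The same reasoning applies at $\lambda+\varepsilon\mu$, so $b(\varepsilon)^2N=0$. Differentiating gives $b\,b_\mu N=0$.

Let $B'\subset B$ be spanned by $K_\lambda$ and all the $b_\mu$. We have just shown that $bB'N=0$. By \eqref{eq:derivative} we have $\lambda B'=bN$, so $\dim B'=\kappa+s$. By Lemma \ref{lem:kernel}, the space
$$B''=\{g\in B':\ bg\in T\}$$
has dimension at least $s+1$. If $g\in B''$ and $a\in A$, then $abg$ lies in $TA\subset N$ and is orthogonal to $N$. The pairing on $N$ is nondegenerate, so $abg=0$. Therefore $\dim(ab\,S_2)\leq21-(s+1)$.
\end{proof}

\noindent
Two further lemmas handle the cases in which this ideal can really be so small. We say that a nonzero linear form $x$ is \textit{absorbed} by $T\subset R_4$ if $\{g\in S_3:\ xg\in T\}$ has codimension at most $1$ in $S_3$.

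\begin{lem}\label{lem:absorbed}
Suppose that $F$ satisfies \eqref{eq:star} and that $T$ has a splitting with $\alpha\leq2$. Then $T$ absorbs no linear form.
\end{lem}
\begin{proof}
Suppose that $x$ is absorbed, and take $0\neq a\in A$ and $b\in B$. For linear forms $\ell$ in a subspace of codimension at most $2$, both $x\ell a$ and $x\ell b$ lie in $T$. For these $\ell$ we have $x\ell ab\in TA\cap TB=0$. Lemma \ref{lem:variables} then gives $xab=0$. Hence $x^2a$ kills $B$, and $\dim(x^2a\,S_2)\leq2$. But $x^2a\neq0$ by \eqref{eq:star}, which contradicts Corollary \ref{cor:EGH}(i).
\end{proof}

\begin{lem}\label{lem:pencil}
Let $Y\subset U$ be irreducible, closed and $\GL_6$-invariant, of codimension $c\leq19$. For general $F\in Y$, at least one of the following holds.
\begin{enumerate}[(i)]
\item $(R/(x,y))_8=0$ for all independent linear forms $x,y$.
\item $c\geq18$, and $T=T_FY/J_4$ absorbs a linear form.
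\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(R/(x,y))_8\neq0$, and let $\Lambda=\{x=y=0\}\subset\CC^6$. The restrictions to $\Lambda$ of the partial derivatives of $F$ span a space containing a regular sequence of four cubics. The quotient by this sequence is Gorenstein with socle degree $8$, so a fifth independent cubic would kill its socle. Hence there is a two-dimensional subspace $E\subset\CC^6$ with
$$\partial_vF|_\Lambda=0\qquad\text{for all }v\in E.$$

If $E\not\subset\Lambda$, this imposes $40$ linear conditions on $F$. The pair $(E,\Lambda)$ depends on at most $16$ parameters. These forms have codimension at least $24$, so a general $F\in Y$ is not among them.

If $E\subset\Lambda$, the condition says that $F|_\Lambda$ is a binary quartic on $\Lambda/E$. This imposes $30$ linear conditions. The triples $(F,E,\Lambda)$ form a vector bundle $\mathcal I$ over a flag variety of dimension $12$, so $\dim\mathcal I=108$. The image of $\mathcal I$ in $S_4$ is closed. If it does not contain $Y$, then (i) holds for general $F\in Y$.

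If it does contain $Y$, then $c\geq18$. Choose an irreducible subvariety of $\mathcal I$ that dominates $Y$. By generic smoothness, for general $F\in Y$ the space $T_FY$ lies in the image of the tangent space of $\mathcal I$ at some point $(F,E,\Lambda)$. That image has dimension at most $108$ and contains all quartics vanishing on $\Lambda$. Since $\dim Y\geq107$, the space $T_FY$ has codimension at most $1$ in it. So every nonzero linear form vanishing on $\Lambda$ is absorbed by $T$.
\end{proof}

\begin{prop}\label{prop:quartic}
Let $Y$ be as in Lemma \ref{lem:pencil}. For general $F\in Y$, the space $T=T_FY/J_4$ has no splitting.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}, we may assume \eqref{eq:star}. Suppose that $T$ has a splitting. In case (ii) of Lemma \ref{lem:pencil} we would have $\alpha\leq20-c\leq2$, contrary to Lemma \ref{lem:absorbed}. So case (i) holds. By duality, no nonzero element of $R_4$ is killed by two independent linear forms.

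Take $b$ and $s$ from Lemma \ref{lem:product}, choose $0\neq a\in A$, and let $I=abR$. By \eqref{eq:star} we have $ab\neq0$, and hence $\dim I_5\geq5$. Corollary \ref{cor:EGH}(iii) and Lemma \ref{lem:product} give
$$13\leq\dim I_6\leq20-s,\qquad 26\leq\dim I_8\leq\dim(ab\,T)+c\leq s+c.$$
Adding these yields $39\leq20+c$. Since $c\leq19$, all the inequalities are equalities. In particular $c=19$, so $\alpha=1$.

Since $\dim I_6=13$, Corollary \ref{cor:EGH}(iv) forces $\dim I_5=5$. So some nonzero linear form $x$ kills $ab$. The equality $\dim I_8=\dim(ab\,T)+c$ means that $T$ contains the kernel of multiplication by $ab$ on $R_4$. Thus $T\supset xS_3$, which contradicts Lemma \ref{lem:absorbed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(4,3)$ there are no special components. Suppose that there were infinitely many for $(6,3)$ or $(4,4)$, and let $Y$ be given by Proposition \ref{prop:split}. For cubic sixfolds this contradicts Lemma \ref{lem:generic} and Proposition \ref{prop:cubic}. For quartic fourfolds it contradicts Proposition \ref{prop:quartic}. For every other pair, Theorem \ref{thm:infinite} provides infinitely many special components.
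\end{proof}

\end{document}
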